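\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\case}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{A short proof of the Luo--Ma--Zhao theorem\\ on cycles modulo $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $k\ge 6$, Luo, Ma and Zhao determined which graphs of minimum degree at least $k$ miss some even cycle length modulo $k$. In particular, they proved Dean's conjecture in this range. We give a short proof of their theorem at full strength, and of their companion theorem on admissible cycles. Apart from Menger's theorem, the only result we quote is the admissible path theorem of Chiba, Ota and Yamashita, on which the original proof also rests. No trigonal or tetragonal graphs are needed, and there is no reduction to nearly $3$-connected graphs.
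\end{abstract}

\section{Introduction}\label{sec:intro}
\noindent How large must the minimum degree of a graph be to force a cycle in a given residue class? For the class of $0$, Dean \cite{Dean} proposed the following answer.

\begin{conjecture}[Dean's conjecture]\label{conj:dean}
If $k\ge 3$ and $\delta(G)\ge k$, then the length of some cycle of $G$ is a multiple of $k$.
\end{conjecture}

The case $k=3$ is due to Chen and Saito \cite{CS}, and the case $k=4$ to Dean, Lesniak and Saito \cite{DLS}. Luo, Ma and Zhao \cite{LMZ} settled all $k\ge 6$. A formally verified proof for $k=5$, by Sieniawski, is reported in \cite{MW}; that case is not considered here.

The result of \cite{LMZ} covers every even residue. For $2\le t\le k<n$, let $H_{k,n;t}$ be the graph formed from $K_{k,n-1}$ by adding a vertex with exactly $t$ neighbors, all in a fixed part of size $k$. Thus $H_{k,n;k}=K_{k,n}$. Call a graph \emph{exceptional} if it is isomorphic to $K_{k+1}$, to $K_{k,k}$, or to some $H_{k,n;t}$. A graph \emph{has all even lengths modulo $k$} if every even integer is congruent modulo $k$ to the length of one of its cycles. The purpose of this paper is to give a short proof of the following theorem.

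\begin{thm}[Main Theorem; Luo, Ma and Zhao \cite{LMZ}]\label{thm:main}
Let $k\ge 6$ and $\delta(G)\ge k$. Then $G$ satisfies precisely one of the following:
\begin{itemize}
\item[(1)] $G$ has all even lengths modulo $k$;
\item[(2)] $k$ is odd, all end-blocks of $G$ are exceptional, and no other block has a cycle of length $2\pmod k$;
\item[(3)] $k$ is even, all end-blocks of $G$ are copies of $K_{k+1}$, and no other block has a cycle of length $2\pmod k$.
\end{itemize}
\end{thm}

An exceptional graph misses no even residue other than $2$, so Conjecture~\ref{conj:dean} follows for $k\ge 6$.

\begin{corollary}
If $k\ge 6$ and $\delta(G)\ge k$, then $G$ has a cycle of length $r\pmod k$ whenever $r$ is even and $r\not\equiv 2\pmod k$.
\end{corollary}

Bollob\'as \cite{Bol} showed that a sufficiently large average degree forces all even lengths modulo $k$. Thomassen \cite{Tho} conjectured that minimum degree $k+1$ is enough. This was proved for even $k$ by Liu and Ma \cite{LM}, and in general by Gao, Huo, Liu and Ma \cite{GHLM}. The latter authors worked with \emph{admissible} families of paths or cycles, that is, families whose lengths form an arithmetic progression with difference $1$ or $2$. Our argument also yields the theorem of \cite{LMZ} on such families.

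\begin{thm}[Luo, Ma and Zhao \cite{LMZ}]\label{thm:admis}
Let $k\ge 7$ and $\delta(G)\ge k$. If some end-block of $G$ is not exceptional, then $G$ has $k$ admissible cycles.
\end{thm}

\medskip
\noindent{\bf Proof Overview.}
An end-block is $2$-connected and has at most one vertex $z$ of degree less than $k$. In such a graph, the theorem of Chiba, Ota and Yamashita \cite{COY} gives $k-1$ admissible cycles at once. The difficulty is to gain one more cycle and to control parity. As in \cite{Fan,LM,GHLM}, we choose a \emph{core} subgraph $H$, find admissible paths in a component of $G-V(H)$, and close them up in several ways inside $H$. We use the following cores.
\begin{center}
\begin{tabular}{l|l}
graph & core\\ \hline
with a triangle & $K_h$ or $K_h$ minus an edge\\
non-bipartite, with no triangle & a shortest odd cycle\\
bipartite, with no $4$-cycle & a shortest cycle\\
bipartite, with a $4$-cycle & $K_{r,n}$ or $K_{r,r}$ minus an edge
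\end{tabular}
\end{center}
In the first and last rows, the proof in \cite{LMZ} uses sparse outerplanar cores, called trigonal and tetragonal graphs. The path lengths in these depend on the positions of the two ends, and tracking those positions accounts for most of that proof. In a dense core the positions hardly matter, so whole sets of vertices can be contracted. A single contraction lemma (Lemma~\ref{lem:contract}) then does most of the work, and the vertex $z$ enters only as the spare vertex allowed in \cite{COY}.

\medskip
\noindent{\bf Related Results and Sources.}
For $2$-connected graphs with \emph{no} vertex of degree less than $k$, the conclusions of Theorems~\ref{thm:main} and~\ref{thm:admis} were obtained for all $k\ge 4$ by Bai, Grzesik, Li and Prorok \cite{BGLP}. Under the same hypothesis, Lemma~\ref{lem:triangle} is a theorem of Gao, Huo and Ma \cite[Theorem~4.1]{GHM}. These results do not apply to end-blocks, and we do not use them.

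Several ideas are borrowed, although everything we need is proved here. The bipartite cores of Section~\ref{sec:C4}, with their bound on the degrees of outside vertices, come from \cite[Section~3]{BGLP}. Contracting parts of a core is standard in \cite{LM,GHLM,COY}. Nearly complete cores, and the degree saved by a vertex adjacent to both contracted sets, appear in \cite{COY}. Lemmas~\ref{lem:anchor}, \ref{lem:two} and~\ref{lem:girth}, and Lemma~\ref{lem:odd} up to the first half of its Case~3, are streamlined from \cite[Lemmas~4.8, 5.2 and~6.3]{LMZ}. What we add is a short treatment of the dense cores in the presence of $z$, and a short way to finish the non-bipartite case when $k=6$.

\medskip
\noindent{\bf Paper Organization.}
Section~\ref{sec:prelim} fixes notation and states the quoted theorem. Section~\ref{sec:cores} reduces Theorems~\ref{thm:main} and~\ref{thm:admis} to a statement about $2$-connected graphs (Theorem~\ref{thm:block}) and proves three lemmas on cores. Sections~\ref{sec:nonbip} and~\ref{sec:bip} prove that statement for non-bipartite and bipartite graphs, respectively.

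\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
\noindent Graphs are finite and simple. For a subgraph $H$ of $G$, we write $\deg_H(v)$ for the number of neighbors of $v$ in $V(H)$, and $N(H)$ for the set of vertices outside $H$ with a neighbor in $H$. A path goes \emph{through} $H$ if its ends lie outside $H$ and its interior is non-empty and lies in $H$. An \emph{end-block} of a graph is a block containing at most one of its cut-vertices. Deleting an edge from $K_h$ or $K_{r,r}$ gives $K_h^-$ or $K_{r,r}^-$.

A finite set of integers is \emph{admissible} if it is an arithmetic progression with difference $1$ or $2$, and \emph{consecutive} if the difference is $1$. The same words apply to a family of paths or cycles of distinct lengths, through its set of lengths. We put $[a,b]=\{a,a+1,\dots,b\}$ and $A+L=\{a+l: a\in A,\ l\in L\}$. The following facts are immediate and are used without further mention.

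\begin{obs}
\begin{itemize}
\item[(1)] If $A$ and $L$ are admissible, then $A+L$ is admissible and has at least $|A|+|L|-1$ elements. It is consecutive if one of $A,L$ is consecutive and has at least two elements.
\item[(2)] Each of the following gives all even lengths modulo $k$: $k$ consecutive cycles; $k$ admissible cycles, when $k$ is odd; $k/2$ cycles of consecutive even lengths, when $k$ is even.
\end{itemize}
\end{obs}

\subsection{Admissible paths}
\noindent The next theorem extends a theorem of \cite{GHLM} by allowing the spare vertex $z$.

\begin{thm}[Chiba, Ota and Yamashita {\cite[Theorem~3]{COY}}]\label{thm:COY}
Let $m\ge 1$, and let $x,y$ be distinct vertices of a graph $F$ such that $F+xy$ is $2$-connected. Let $z$ be any vertex, not necessarily in $F$ and possibly equal to $x$ or $y$. If $V(F)\setminus\{x,y,z\}$ is non-empty and all its vertices have degree at least $m+1$ in $F$, then $F$ has $m$ admissible $(x,y)$-paths.
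\end{thm}

\section{Cores, pieces and proof of Theorem~\ref{thm:main}}\label{sec:cores}
\noindent Both theorems of the introduction are consequences of the following statement.

\begin{thm}\label{thm:block}
Let $k\ge 6$, and let $G$ be a $2$-connected graph that is not exceptional and has at most one vertex of degree less than $k$. Then $G$ has all even lengths modulo $k$. If $k\ge 7$, then $G$ also has $k$ admissible cycles.
\end{thm}

\subsection{The reduction}
\begin{proof}[\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:admis} (assuming Theorem~\ref{thm:block})]
If $\delta(G)\ge k$, then every end-block of $G$ is $2$-connected and has at most one vertex of degree less than $k$. So Theorem~\ref{thm:block} applies to each end-block that is not exceptional. This gives Theorem~\ref{thm:admis}.

The cycle lengths of $K_{k+1}$ are $3,4,\dots,k+1$, which cover every residue except $2$. Those of the other exceptional graphs are $4,6,\dots,2k$. They cover every residue except $2$ when $k$ is odd, and every even residue when $k$ is even. Suppose that (1) of Theorem~\ref{thm:main} fails. Then every end-block is exceptional, and is a copy of $K_{k+1}$ if $k$ is even. The missing residue must be $2$, so (2) or (3) holds. Conversely, under (2) or (3) no block has a cycle of length $2\pmod k$, so (1) fails. Finally, (2) and (3) exclude each other.
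\end{proof}

\subsection{Three lemmas on pieces}
\noindent For the rest of the paper, $k$ and $G$ are as in Theorem~\ref{thm:block}, and $z$ is a fixed vertex such that
\[
\deg_G(v)\ge k\quad\text{for every } v\in V(G)\setminus\{z\}.
\]
A \emph{piece} of a subgraph $H\subseteq G$ is a component of $G-V(H)$ that contains a vertex other than $z$. Thus every vertex outside $V(H)\cup\{z\}$ lies in a piece. If $|V(H)|\ge 2$, then $|N(M)|\ge 2$ for every piece $M$, since $G$ is $2$-connected.

The first lemma measures the cost of contracting two subsets of the core. The set $D$ in it is empty except in Section~\ref{sec:C4}.

\begin{lem}\label{lem:contract}
Let $M$ be a piece of $H$, and let $X,Y\subseteq V(H)$ be disjoint sets that both meet $N(M)$. Put $D=N(M)\setminus(X\cup Y)$, and assume that $G-D$ is $2$-connected. Define the \emph{loss} of $v\in V(M)$ to be $\deg_H(v)$ minus the number of sets among $X,Y$ in which $v$ has a neighbor. Suppose that every loss is at most $\ell$, where $0\le \ell\le k-2$.
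\begin{itemize}
\item[(1)] There are $k-\ell-1$ admissible paths from $X$ to $Y$ through $M$.
\item[(2)] Let $L$ be an admissible set of size $\ell+2$. If every $x\in X$ and $y\in Y$ are joined in $H$ by paths of all lengths in $L$, then $G$ has $k$ admissible cycles. They are consecutive if $L$ is.
\end{itemize}
\end{lem}

\begin{proof}
Form $F$ from $M$ by adding a vertex $x^*$ adjacent to the vertices with a neighbor in $X$, and a vertex $y^*$ adjacent to those with a neighbor in $Y$. Both $F-x^*$ and $F-y^*$ are connected. For $v\in V(M)$, the graph $G-D-v$ is connected, so each component of $M-v$ has a neighbor in $X\cup Y$. Hence $F+x^*y^*$ is $2$-connected. Every vertex of $M$ other than $z$ has degree at least $k-\ell$ in $F$, and there is such a vertex. Theorem~\ref{thm:COY} gives $k-\ell-1$ admissible $(x^*,y^*)$-paths in $F$. Each corresponds to a path of the same length from $X$ to $Y$ through $M$, which proves (1).

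If $A$ is the set of lengths of these paths, then in (2) every element of $A+L$ is a cycle length, and $|A+L|\ge (k-\ell-1)+(\ell+2)-1=k$.
\end{proof}

The other two lemmas concern cores to which no vertex sends more than two edges.

\begin{lem}\label{lem:anchor}
Let $H\subseteq G$ be $2$-connected, with $\deg_H(v)\le 2$ for all $v\notin V(H)$. Then every piece $M$ of $H$ has at least five vertices, and contains a vertex $u$ with the following properties: $M-u$ is connected, $d:=\deg_H(u)\in\{1,2\}$, and for each $w\in V(M-u)$ there are $k-d-1$ admissible $(u,w)$-paths in $M$.
\end{lem}

We fix such a vertex $u$ in each piece and call it the \emph{anchor} of that piece.

\begin{proof}
A vertex of $M$ other than $z$ has at least $k-2\ge 4$ neighbors in $M$, so $|V(M)|\ge 5$. If $M$ is $2$-connected, put $B=M$, $b=z$ and $I=V(M)$. Otherwise $M$ has at least two end-blocks, and we choose one, say $B$ with cut-vertex $b$, such that $z$ is not in $I:=V(B)\setminus\{b\}$.

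Choose $u\in I$ with $d=\deg_H(u)$ maximum. Then $M-u$ is connected, and $d\ge 1$ because $G$ is $2$-connected. Every vertex of $B$ other than $b$ has degree at least $k-d\ge 4$ in $B$. So $B$ is $2$-connected and has at least five vertices. If $w\in V(B)$, apply Theorem~\ref{thm:COY} to $B$ with ends $u,w$ and spare vertex $b$. If $w\notin V(B)$, apply it with ends $u,b$, and extend all the resulting paths by one fixed $(b,w)$-path in $M-I$.
\end{proof}

\begin{lem}\label{lem:two}
Let $H$ be as in Lemma~\ref{lem:anchor}. Suppose that $H$ has two pieces, whose anchors have $d_1$ and $d_2$ neighbors in $H$. Then $G$ has $2k-3-d_1-d_2$ admissible cycles. If $H$ is an odd cycle, then either these cycles are consecutive or $G$ has $k-3$ cycles of consecutive even lengths.
\end{lem}

\begin{proof}
Let the pieces be $M_1,M_2$, with anchors $u_1,u_2$. By Menger's theorem there are two disjoint edges between $M_i$ and $H$. If neither contains $u_i$, then any edge from $u_i$ to $H$ is disjoint from one of them. So there are disjoint edges $u_ip_i$ and $w_iq_i$ with $w_i\in V(M_i)$ and $p_i,q_i\in V(H)$. By Lemma~\ref{lem:anchor}, there are $k-d_i-1$ admissible $(p_i,q_i)$-paths through $M_i$. As $H$ is $2$-connected, it contains two disjoint paths, possibly trivial, from $\{p_1,q_1\}$ to $\{p_2,q_2\}$. Joining the two families along these paths gives $(k-d_1-1)+(k-d_2-1)-1$ admissible cycles.

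If the paths through $M_1$ are consecutive, then so are these cycles. Otherwise their lengths, of which there are at least $k-3$, have difference $2$. When $H$ is an odd cycle, one of its two $(p_1,q_1)$-arcs closes all of them into even cycles.
\end{proof}

\section{Proof of Theorem~\ref{thm:block}: the non-bipartite case}\label{sec:nonbip}
\subsection{Graphs with a triangle}

\begin{lem}\label{lem:triangle}
If $G$ contains a triangle, then $G$ has $k$ consecutive cycles.
\end{lem}

\begin{proof}
Let $h\ge 3$ be the largest integer such that $G$ contains $K_h^-$. If $G$ contains $K_h$, as it does when $h=3$, let $H$ be a copy of $K_h$. Otherwise $h\ge 4$, and we let $H$ be a copy of $K_h^-$, with missing edge $ab$ and $S=V(H)\setminus\{a,b\}$. In both cases $H$ is induced.

Any two vertices of $H$ are joined in $H$ by paths of all lengths in $[1,h-1]$, with two exceptions when $H$ is not complete. The pair $a,b$ has the lengths $[2,h-1]$, and if $h=4$ the two vertices of $S$ have the lengths $1,2$. In particular $H$ has cycles of all lengths in $[3,h]$, so we may assume that $h\le k+1$.

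Suppose first that $H$ has no piece, so that $V(G)=V(H)\cup\{z\}$. By the choice of $H$, the vertex $z$ either lies in $H$ or has a non-neighbor in $H$. Hence some vertex other than $z$ has degree at most $h-1$, which forces $h=k+1$. Now $G\ne H$, because $K_{k+1}$ is exceptional and $K_{k+1}^-$ has two vertices of degree $k-1$. So $z$ lies outside $H$, and two of its neighbors are joined by a path of length $k$ in $H$. Thus $G$ has cycles of all lengths in $[3,k+2]$.

Now let $M$ be a piece of $H$. We apply Lemma~\ref{lem:contract}\,(2) in one of four ways.
\begin{itemize}
\item $|N(M)|=2$. Let $X$ and $Y$ consist of one vertex of $N(M)$ each. Take $\ell=0$, and $L=\{1,2\}$ or $L=\{2,3\}$.
\end{itemize}
In the other three cases $|N(M)|\ge 3$, and we take $\ell=h-3$ and $L=[1,h-1]$. All neighbors of $M$ will lie in $X\cup Y$, so a vertex with at most $h-2$ neighbors in $H$ has loss at most $h-3$.
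\begin{itemize}
\item $H$ is complete. By the maximality of $h$, every vertex of $M$ has at most $h-2$ neighbors in $H$. Partition $V(H)$ into sets $X,Y$ that both meet $N(M)$.
\item $H$ is not complete and $N(M)\subseteq S$. Then $|S|=h-2\ge 3$. Partition $S$ into sets $X,Y$ that both meet $N(M)$.
\item $H$ is not complete and $N(M)$ meets $\{a,b\}$. Take $X=\{a,b\}$ and $Y=S$; note that $N(M)$ meets $S$ too. A vertex with at least $h-1$ neighbors in $H$ cannot be adjacent to all of $S$, as $G$ contains no $K_h$. So it is adjacent to $a$, to $b$, and to exactly $h-3\ge 1$ vertices of $S$. Its loss is $h-3$.
\end{itemize}
In each case we obtain $k$ consecutive cycles.
\end{proof}

\subsection{Graphs with no triangle}

\begin{lem}\label{lem:odd}
If $G$ is non-bipartite and has no triangle, then $G$ has all even lengths modulo $k$. If moreover $k\ge 7$, then $G$ has $k$ admissible cycles.
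\end{lem}

\begin{proof}
Let $C=v_0v_1\cdots v_{2s}v_0$ be a shortest odd cycle, with indices modulo $2s+1$. Then $s\ge 2$ and $C$ is induced. If a vertex outside $C$ has two neighbors on $C$, then the even arc between them has length $2$, since otherwise the odd arc would yield a shorter odd cycle. Three vertices of $C$ cannot be pairwise at distance $2$, as $C$ is not a $6$-cycle. So every vertex outside $C$ has at most two neighbors on $C$, and Lemmas~\ref{lem:anchor} and~\ref{lem:two} apply. Every vertex of $C$ other than $z$ has at least $k-2$ neighbors outside $C$, and hence a neighbor in a piece.

\case{Case 1. $C$ has exactly one piece $M$.}
Let $u$ be its anchor. We find $k$ consecutive cycles.

Suppose that $u$ has two neighbors on $C$, say $v_{-1}$ and $v_1$. By the symmetry between $v_s$ and $v_{-s}$, we may assume that $v_s\ne z$. Then $v_s$ has a neighbor $w\in V(M-u)$. The arcs from $v_1$ to $v_s$ have lengths $s-1$ and $s+2$, and those from $v_{-1}$ to $v_s$ have lengths $s$ and $s+1$. So there are four consecutive $(u,w)$-paths through $C$. Together with $k-3$ admissible $(u,w)$-paths in $M$, they give $k$ consecutive cycles.

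Suppose that $u$ has only one neighbor on $C$, say $v_0$. The vertices $v_{s-1}$ and $v_{-(s-1)}$ are distinct, so we may assume that $v_{s-1}\neq z$. It has a neighbor $w\in V(M-u)$, and there are $(u,w)$-paths through $C$ of lengths $s+1$ and $s+4$. Let $A$ be the set of lengths of $k-2$ admissible $(u,w)$-paths in $M$, and let $a=\min A$. Then $A+\{0,3\}$ contains $[a,a+k]$ if $A$ is consecutive, and contains $[a+2,a+2k-5]$ otherwise. Since $2k-6\ge k$, we again have $k$ consecutive cycles.

\case{Case 2. $C$ has at least two pieces, and either $k\ge 7$ or every anchor has just one neighbor on $C$.}
Lemma~\ref{lem:two} gives at least $k$ admissible cycles. These suffice if $k$ is odd or if they are consecutive. Otherwise $k$ is even, and the same lemma gives $k-3\ge k/2$ cycles of consecutive even lengths.

\case{Case 3. $k=6$, and the anchor $u$ of some piece $M$ has two neighbors on $C$.}
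Let these be $v_{-1}$ and $v_1$. It is enough to find three cycles of consecutive even lengths.

Suppose that some $w\in V(M-u)$ is adjacent to a vertex $v_j$ with $2\le j\le 2s-1$. Then there are $(u,w)$-paths through $C$ of lengths
\[
j+1,\quad j+3,\quad 2s-j+2,\quad 2s-j+4.
\]
Among three admissible $(u,w)$-paths in $M$, two have lengths $a$ and $a+2$ for some $a$. Choose $c\in\{j+1,\,2s-j+2\}$ so that $a+c$ is even. Then $a+c$, $a+c+2$ and $a+c+4$ are cycle lengths.

Otherwise we add $u$ to the core. The graph $M'=M-u$ is a piece of $H=G[V(C)\cup\{u\}]$, and $u\in N(M')\subseteq\{u,v_0,v_{-1},v_1\}$.

If $N(M')$ meets $\{v_{-1},v_1\}$, take $X=\{u,v_0\}$ and $Y=\{v_{-1},v_1\}$. As $G$ has no triangle, no vertex of $M'$ has neighbors in both sets, so every loss is at most $1$. Lemma~\ref{lem:contract}\,(1) gives four admissible paths from $X$ to $Y$ through $M'$; let $A$ be their set of lengths. Every $x\in X$ and $y\in Y$ are joined in $H$ by paths of lengths $1$, $3$ and $2s$. If $A$ is consecutive, then $A+\{1,3\}$ consists of six consecutive integers. If not, then $A+\{1\}$ or $A+\{2s\}$ consists of four consecutive even integers.

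Finally, if $N(M')=\{u,v_0\}$, then Lemma~\ref{lem:contract}\,(1) with $\ell=0$ gives five admissible $(u,v_0)$-paths through $M'$. Three of them have lengths $a$, $a+2$ and $a+4$ for some $a$. The graph $H$ has $(u,v_0)$-paths of lengths $2$ and $2s+1$, and one of these closes all three into even cycles.
\end{proof}

\section{Proof of Theorem~\ref{thm:block}: the bipartite case}\label{sec:bip}
\noindent In this section $G$ is bipartite. All its cycles are even, so it is enough to find $k$ admissible cycles.

\subsection{Graphs with no $4$-cycle}

\begin{lem}\label{lem:girth}
If $G$ has no $4$-cycle, then $G$ has $k$ admissible cycles.
\end{lem}

\begin{proof}
Let $C=v_0v_1\cdots v_{2s-1}v_0$ be a shortest cycle. Then $s\ge 3$ and $C$ is induced. A vertex outside $C$ has at most one neighbor on $C$, since two neighbors would give a cycle of length at most $s+2<2s$. Every vertex of $C$ other than $z$ has a neighbor in a piece. If there are two pieces, then Lemma~\ref{lem:two} gives $2k-5\ge k$ admissible cycles.

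So let $M$ be the only piece, and let its anchor $u$ be adjacent to $v_0$. The vertices $v_{s-2}$ and $v_{s+2}$ are distinct, so by symmetry we may assume that $v_{s-2}\ne z$. It has a neighbor $w\in V(M-u)$. There are $(u,w)$-paths through $C$ of lengths $s$ and $s+4$. There are also $k-2$ admissible $(u,w)$-paths in $M$, whose lengths have difference $2$ because $G$ is bipartite. Together these give $k$ admissible cycles.
\end{proof}

\subsection{Graphs with a $4$-cycle}\label{sec:C4}

\begin{lem}\label{lem:C4}
If $k\ge 7$ and $G$ contains a $4$-cycle, then $G$ has $k$ admissible cycles.
\end{lem}

\begin{proof}
Suppose not. Let $r\ge 2$ be the largest integer such that $G$ contains $K_{r,r}^-$. We choose an induced subgraph $H$, with parts $S,T$ of sizes $|S|=r$ and $|T|=n\ge r$, and a set $Z\subseteq S$.
\begin{itemize}
\item If $G$ contains $K_{r,r}$, as it does when $r=2$, let $H$ be a copy of $K_{r,n}$ with $n$ maximum. Put $Z=\emptyset$.
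\item Otherwise $r\ge 3$. Let $H$ be a copy of $K_{r,r}^-$ with missing edge $ab$, where $a\in S$ and $b\in T$. The vertices $a,b$ are non-adjacent and lie in different color classes of $G$. So one of them is neither equal nor adjacent to $z$, and by symmetry we let this be $a$. Put $Z=\{a\}$.
\end{itemize}
These choices have the following four properties.

\begin{itemize}
\item[(P1)] \emph{A vertex $v$ outside $H$ has at most $r-1$ neighbors in $H$, all in the same part.}

They lie in one part because $G$ is bipartite. Suppose that there are at least $r$ of them. If $H$ is not complete, then $v$ can replace $a$ or $b$ to form a $K_{r,r}$. If $H$ is complete, then adding $v$ produces a $K_{r,n+1}$, unless $n>r$ and the neighbors lie in $T$; in that case it produces a $K_{r+1,r+1}^-$. Each outcome contradicts the choice of $H$.

\item[(P2)] \emph{Every $x\in S\setminus Z$ and $y\in T$ are joined in $H$ by paths of lengths $1,3,\dots,2r-1$.}

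This is clear if $H$ is complete. Otherwise $H-a$ is a copy of $K_{r-1,r}$ and supplies all lengths but the last. For the last, list $V(H)$ from $x$ to $y$, alternating between $S$ and $T$. Put $a$ third if $y=b$, and put $b$ second and $a$ next to last if $y\neq b$. As $r\ge 3$, this keeps $a$ and $b$ apart.

\item[(P3)] \emph{Two vertices in the same part are joined in $H$ by paths of lengths $2,4,\dots,2r-2$. If $n>r$, then two vertices of $T$ are also joined by a path of length $2r$.}

Again this is clear if $H$ is complete. Otherwise use $H-a$ for $T$, and $H-b$ for $S$.

\item[(P4)] \emph{$G-Z$ is $2$-connected.}

Otherwise $Z=\{a\}$ and $G-a$ has a cut-vertex $c$. Every component of $G-\{a,c\}$ has both $a$ and $c$ as neighbors, so none consists of $z$ alone. Thus $G[\{a,c\}]$ has two pieces. Lemma~\ref{lem:contract}\,(1) with $\ell=0$ gives $k-1$ admissible $(a,c)$-paths through each. These form $2k-3\ge k$ admissible cycles, a contradiction.
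\end{itemize}
By (P2), $H$ has cycles of lengths $4,6,\dots,2r$. Hence $r\le k$.

\case{Claim.} \emph{$H$ has a piece.}

\smallskip
Suppose that $V(G)=V(H)\cup\{z\}$. Then $H$ is complete, since otherwise $a\ne z$ would have degree $r-1<k$. By (P1), some vertex of $T\setminus\{z\}$ has no neighbor outside $H$. Its degree is $r$, so $r=k$. As $K_{k,n}$ is exceptional, $z$ lies outside $H$. Its neighbors, of which there are at least two, lie in one part. If this part has size $k$, then $G$ is the exceptional graph $H_{k,n+1;\deg_G(z)}$. So the part is $T$, and $n>k$. Now (P3) gives a cycle of length $2k+2$ containing $z$. Hence $4,6,\dots,2k+2$ are all cycle lengths, a contradiction. This proves the claim.

\medskip
Let $M$ be a piece of $H$. In Cases 1--3 we obtain $k$ admissible cycles from Lemma~\ref{lem:contract}\,(2). The set $D$ of that lemma will be $\emptyset$ or $Z$, so $G-D$ is $2$-connected by (P4).

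\case{Case 1. $N(M)$ meets both $S\setminus Z$ and $T$.}
Take $X=S\setminus Z$ and $Y=T$. By (P1), a vertex of $M$ with a neighbor in $X\cup Y$ has loss at most $r-2$. Any other vertex has loss at most $|Z|\le r-2$. By (P2), the lemma applies with $\ell=r-2$ and $L=\{1,3,\dots,2r-1\}$.

\medskip
From now on, assume that Case 1 does not hold. Let $W=T$ if $N(M)$ meets $T$, and let $W=S$ otherwise. Then $N(M)\subseteq W\cup Z$. Since $G$ and $G-Z$ are $2$-connected, $N(M)$ contains at least two vertices of $W$.

\case{Case 2. $|W|>r$.}
Then $H$ is complete and $W=T$. Partition $W$ into sets $X,Y$ that both meet $N(M)$. By (P1) and (P3), the lemma applies with $\ell=r-2$ and $L=\{2,4,\dots,2r\}$.

\case{Case 3. $|W|=r\ge 4$.}
Partition $W$ into sets $X,Y$ that both meet $N(M)$ and both have at least two vertices. A vertex of $M$ with $r-1$ neighbors in $W$ misses only one vertex of $W$. So it has neighbors in both $X$ and $Y$, and its loss is $r-3$. A vertex with between $1$ and $r-2$ neighbors in $W$ has loss at most $r-3$. A vertex with no neighbor in $W$ has loss at most $|Z|\le r-3$. By (P3), the lemma applies with $\ell=r-3$ and $L=\{2,4,\dots,2r-2\}$.

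\case{Case 4. $|W|=r\le 3$.}
The part of $H$ other than $W$ has at least two vertices outside $Z$. Let $v\ne z$ be one of them. It has at most three neighbors in $H$ and none in $M$, so it has a neighbor in a second piece. The graph $H$ is $2$-connected, and by (P1) every vertex outside $H$ has at most two neighbors in it. Lemma~\ref{lem:two} therefore gives at least $2k-7\ge k$ admissible cycles.

\medskip
Every case contradicts our assumption, and the lemma follows.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:block}]
If $G$ is non-bipartite, apply Lemma~\ref{lem:triangle} or Lemma~\ref{lem:odd}. If $G$ is bipartite and $k\ge 7$, then Lemma~\ref{lem:girth} or Lemma~\ref{lem:C4} gives $k$ cycles of consecutive even lengths, and these cover all even residues. If $G$ is bipartite and $k=6$, choose an edge $xy$. Theorem~\ref{thm:COY}, applied to $G-xy$, gives five admissible $(x,y)$-paths. With the edge $xy$ they form five cycles of consecutive even lengths, which cover all even residues modulo $6$.
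\end{proof}

\end{document}
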